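# The Lifshitz–Slyozov limit of the stochastic Becker–Döring model across the nucleation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary condition in the Lifshitz–Slyozov limit of the Becker–Döring model has been derived only while the monomer concentration stays above a threshold, and only along subsequences. We derive a boundary law for the stochastic model that holds for all times, for both slow and fast de-nucleation. We prove uniqueness theorems that allow the threshold to be crossed, and deduce convergence of the whole sequence. For slow de-nucleation we also prove error estimates, whose exponent is optimal in the inflow regime.

## 1. Known results and what is new

The Lifshitz–Slyozov equation for a distribution $\mu_t$ of cluster sizes is
$$\partial_t\mu+\partial_x(v\mu)=0,\qquad v(t,x)=a(x)u(t)-b(x),\qquad u(t)+\int x\,\mu_t(dx)=m .$$
Small clusters grow when $u$ exceeds the threshold $\rho=\lim_{x\to0}b(x)/a(x)$, and shrink when $u<\rho$. Away from $x=0$, the equation was derived from the deterministic Becker–Döring system in [4, 5]. The best results I know at the boundary are the following.

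* Deschamps, Hingant and Yvinec [1, Theorem 3] treat the stochastic model with slow de-nucleation. Subsequential limits have boundary flux $\alpha u^2$ on intervals where $u>\rho$. Elsewhere their equation contains an unidentified occupation measure. Uniqueness is left open, and a different boundary condition is conjectured for faster de-nucleation.
* The same authors [2] find the flux for faster de-nucleation in the deterministic model. Their convergence holds along subsequences and only until $u$ first reaches $\rho$.
* Calvo, Hingant and Yvinec [3] prove existence of density solutions while $u>\rho$, and uniqueness if, for instance, $b/a$ is monotone near $0$. They show that $u$ can reach $\rho$ in finite time. They ask for a notion of solution that unifies inflow and outflow and allows global continuation.

This paper proves three theorems.

1. **A boundary law for all times** (Theorem 1). It identifies the occupation measure left open in [1]. It also extends the fluxes of [2] to the stochastic model and past the threshold.
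2. **Uniqueness and full convergence** (Theorem 2). In two general settings we obtain global well-posedness with no assumption on how $u$ meets $\rho$. In these settings this answers the question in [3].
3. **Error estimates** (Theorem 3), with a matching lower bound in the inflow regime, up to a logarithm at one exponent.

To my knowledge, neither a boundary law across the threshold nor such error estimates were known even for the deterministic model.

Several tools are borrowed. Gronwall estimates on tail functions come from [6, 3], and the variable $\int dx/a$ from [3]. Geometric test sequences appear in [2]. Comparing random and deterministic characteristics is the method of [7] for upwind schemes. Transport equations with a sticky, absorbing boundary are studied in [8].

## 2. Setting and results

### The process

We use the scaling of [1]. There are $C_1$ monomers and $C_i$ clusters of size $i\ge2$. Put
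$$u^\varepsilon=\varepsilon^2C_1,\qquad p_i=\varepsilon C_i,\qquad \mu^\varepsilon=\sum_{i\ge2}p_i\,\delta_{\varepsilon i}.$$
The transitions are as follows.

* A dimer is created at rate $J^\varepsilon/\varepsilon$, where $J^\varepsilon=\alpha_\varepsilon u^\varepsilon(u^\varepsilon-\varepsilon^2)$.
* Each dimer dissolves at rate $\beta_\varepsilon$.
* Each cluster of size $i\ge2$ gains a monomer at rate $a_iu^\varepsilon/\varepsilon$.
* Each cluster of size $i\ge3$ loses a monomer at rate $b_i/\varepsilon$.

The coefficients $a_i,b_i\ge0$ depend on $\varepsilon$. The mass $m_\varepsilon=u^\varepsilon+\langle\mu^\varepsilon,x\rangle$ is conserved. Fix an arbitrary $T<\infty$, let $\varepsilon\to0$ along a sequence, and assume:

**(H1)** $\alpha_\varepsilon\to\alpha<\infty$ and $a_i,b_i\le K(1+\varepsilon i)$. There are continuous functions $a,b$ on $[0,\infty)$ such that $a_i-a(\varepsilon i)$ and $b_i-b(\varepsilon i)$ tend to $0$, uniformly for bounded $\varepsilon i$.

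**(H2)** There are $r\in[0,1)$ and $A,B\ge0$, not both zero, such that $a_i/(\varepsilon i)^r\to A$ and $b_i/(\varepsilon i)^r\to B$ as $\varepsilon i\to0$. Thus $\rho=B/A\in[0,\infty]$.

**(H3)** $u^\varepsilon(0)+\langle\mu^\varepsilon_0,1+x\rangle\le K$, and the initial state converges in probability to a deterministic pair $(u_{\rm in},\mu_{\rm in})$, the measures converging in the metric $d$ below. If $\rho=0$, then $u_{\rm in}>0$. Set $m=u_{\rm in}+\langle\mu_{\rm in},x\rangle$.

Hypothesis (H2) contains the power-law hypothesis of [1], with $r=\min(r_a,r_b)$, when the latter is read uniformly in $i$ as in [2]. We distinguish two regimes.

* **Slow:** $\beta_\varepsilon\to\beta<\infty$. This is the regime of [1].
* **Fast:** $\beta_\varepsilon\to\infty$ and $\varepsilon^{1-r}\beta_\varepsilon\to\theta\in[0,\infty]$. Here we also assume $\mu_{\rm in}(\{0\})=0$.

The scalings of [2] are $\beta_\varepsilon\sim\beta\varepsilon^{\eta-1}$, and each falls in one of these regimes.

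For measures $\mu_t$ on $[0,\infty)$ write
$$F(t,x)=\mu_t((x,\infty)),\qquad n(t)=\mu_t([0,\infty)),\qquad z(t)=\mu_t(\{0\})=n(t)-F(t,0).$$
The metric $d(\mu,\tilde\mu)=|n-\tilde n|+\|F-\tilde F\|_{L^1}$ metrizes weak convergence together with convergence of first moments. This is the topology used in [1].

### The limit problem

Let $u\ge0$ be continuous and $v=au-b$. A *transport solution with input $u$* is a family $(\mu_t)$ with $n$ bounded and measurable and $F\in C([0,T];L^1)$, such that
$$\langle\mu_t,\varphi\rangle=\langle\mu_0,\varphi\rangle+\int_0^t\!\int_{(0,\infty)}v\,\varphi'\,d\mu_s\,ds \tag{1}$$
whenever $\varphi(0)=0$ and $\varphi'\in C_c^\infty(0,\infty)$, and
$$z(t)=0\quad\text{for a.e. $t$ with }u(t)>\rho. \tag{2}$$
By dominated convergence, (1) extends to all bounded continuous $\varphi'$.

For $i\ge2$ define
$$\pi_i(u)=\frac{i^{-r}(u/\rho)^{i-2}}{\sum_{j\ge2}j^{-r}(u/\rho)^{j-2}}\quad(u<\rho),\qquad \pi_i(u)=0\quad(u\ge\rho),$$
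with $0^0=1$. In the fast regime define
$$N(u)=\alpha u^2\,\frac{2^r(Au-B)}{2^r(Au-B)+\theta}\quad(u>\rho),\qquad N(\rho)=N(\rho+),\qquad N(u)=0\quad(u<\rho).$$

**Definition.** A *solution* is a transport solution with $\mu_0=\mu_{\rm in}$ and input $u=m-\langle\mu,x\rangle\ge0$ that obeys the following boundary law.

*Slow regime:*
$$n(t)=n(0)+\int_0^t\big(\alpha u^2-\beta\,\pi_2(u)\,z\big)\,ds. \tag{S}$$

*Fast regime:* $n$ has bounded variation, is right-continuous, satisfies $n(T)=n(T-)$, and
$$z=0\ \text{ a.e. on }\{u<\rho\},\qquad dn\le N(u)\,dt,\qquad dn=N(u)\,dt\ \text{ on }\{u>\rho\}. \tag{F}$$

Taking $\varphi=x$ in (1) shows that $u$ is Lipschitz and $u'\ge-Cu$. In particular, if $\rho=0$ then $u>\rho$ at all times.

**Theorem 1 (global limit).** *Assume (H1)–(H3), in either regime. Then $(F^\varepsilon,n^\varepsilon)$ is tight in $D([0,T];L^1)\times L^1(0,T)$. In the slow regime the second factor can be replaced by $D([0,T];\mathbb R)$. Every limit point is almost surely a solution on the whole of $[0,T]$. Jointly with this convergence,*
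$$p_i\longrightarrow z\,\pi_i(u)\quad\text{in }L^1(0,T),\qquad i\ge2. \tag{3}$$

On intervals where $u>\rho$, equations (1), (2) and (S) give the equation of [1, Theorem 3]. By (3), the occupation measure of [1] equals $dt\otimes\delta_{z(t)\pi(u(t))}$ for all times.

Condition (2) is needed even when $u>\rho$. If $r>0$, the weak equation of [1] has the spurious solution $u\equiv m$, $\mu_t=\alpha m^2t\,\delta_0$, which (2) excludes.

For uniqueness we use two further conditions.

**(L)** $a$ and $b$ are Lipschitz on $[\delta,\infty)$ for every $\delta>0$.

**(O)** $\rho<\infty$, and $a\,(b/a)'$ is bounded below near $0$.

**Theorem 2 (uniqueness).** *Assume in addition (L), and let $\mu$ be a solution on $[0,T]$. It is the only solution in each of the following cases.*

* *(a) Either regime, and $u(t)\ne\rho$ for all $t\in[0,T]$.*
* *(b) Slow regime, and $a,b$ are Lipschitz on $[0,\infty)$.*
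* *(c) Slow regime, (O) holds, and $\langle\mu_t,\rho a-b\rangle\neq0$ whenever $u(t)=\rho$.*
* *(d) Fast regime with $\theta>0$ and $\rho<\infty$, the function $a\,(b/a)'$ is bounded near $0$, and $\mu_{\rm in}\le C(x\wedge1)^{-r}dx$.*

*In each case the whole sequence in Theorem 1 converges in probability to $\mu$.*

Cases (b) and (d) involve only the data, so they give global well-posedness. So does (a) when $\rho\in\{0,\infty\}$. Case (a) allows measure data and needs no monotonicity of $b/a$. The condition in (c) says that $u$ crosses $\rho$ transversally.

For the error estimate, put
$$\eta_\varepsilon=\begin{cases}\varepsilon^{1/2},&r<1/2,\\ (\varepsilon\log(1/\varepsilon))^{1/2},&r=1/2,\\ \varepsilon^{1-r},&r>1/2,\end{cases}\qquad \mathcal D_\varepsilon=\mathbb E\sup_{t\le T}\big(d(\mu^\varepsilon_t,\mu_t)+|u^\varepsilon(t)-u(t)|\big),$$
and let the initial error be
$$\Delta_\varepsilon=|u^\varepsilon(0)-u(0)|+|n^\varepsilon(0)-n(0)|+\int_0^\infty|F^\varepsilon(0,x)-F(0,x)|\,(x\wedge1)^{-r}dx .$$

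**Theorem 3 (rates).** *Assume (H1)–(H3) with deterministic initial states, $a_i=a(\varepsilon i)$, $b_i=b(\varepsilon i)$, $\alpha_\varepsilon=\alpha$ and $\beta_\varepsilon=\beta$. Let $\mu$ be a solution, and suppose that one of the following holds.*

* *(i) $a,b$ are Lipschitz on $[0,\infty)$ and $a(0),b(0)>0$. Then $r=0$, and $u$ may meet $\rho$ in any way.*
* *(ii) (L) and (O) hold, $|xa'|\le Ca$ near $0$, and $u>\rho$ on $[0,T]$.*

*Then $\mathcal D_\varepsilon\le C(\Delta_\varepsilon+\eta_\varepsilon)$ for small $\varepsilon$. In case (ii), if $\alpha,\beta>0$, then also $\mathcal D_\varepsilon\ge c\,\varepsilon^{\min(1/2,\,1-r)}$ for some $c>0$ and all small $\varepsilon$.*

I do not claim uniqueness outside (a)–(d), or a rate in the fast regime.

## 3. Proof of Theorem 1

Set $b_2=0$. For a sequence $(\varphi_i)_{i\ge2}$ let
$$g_i=\frac{\varphi_{i+1}-\varphi_i}{\varepsilon},\qquad D_i=a_iu^\varepsilon g_i-b_ig_{i-1}.$$
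The chain has finitely many states. Dynkin's formula gives
$$\Big[\sum_i\varphi_ip_i\Big]_0^t=\int_0^t\Big(\varphi_2(J^\varepsilon-\beta_\varepsilon p_2)+\sum_iD_ip_i\Big)ds+M_t, \tag{4}$$
where $M$ is a martingale with
$$\langle M\rangle_t=\int_0^t\Big(\varepsilon\varphi_2^2(J^\varepsilon+\beta_\varepsilon p_2)+\varepsilon^2\sum_i(a_iu^\varepsilon g_i^2+b_ig_{i-1}^2)p_i\Big)ds. \tag{5}$$

Let $\mathcal N$ be $\varepsilon$ times the number of clusters that exist at some time in $[0,T]$. Since $u^\varepsilon\le K$, it is stochastically dominated by $K+\varepsilon\,\mathrm{Poisson}(C/\varepsilon)$. Its moments are therefore bounded, and for a suitable constant $C_0$,
$$\mathbb E\big[(1+\mathcal N)\mathbf 1_{\mathcal N>C_0}\big]\le C\varepsilon. \tag{6}$$
Also $n^\varepsilon\le\mathcal N$, and the total variation of $n^\varepsilon$ is at most $2\mathcal N$. Taking $\varphi\equiv1$ in (4), and then using Doob's inequality for general $\varphi$, we get
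$$\mathbb E\int_0^T\beta_\varepsilon p_2\,dt\le C,\qquad \mathbb E\sup_{t\le T}M_t^2\le C\big(\varepsilon\varphi_2^2+\varepsilon^2\sup_ig_i^2\big). \tag{7}$$
In particular $M\to0$ whenever $\varphi_2=O(1)$ and $\sup_i|g_i|=O(\varepsilon^{-r})$.

### Step 1. Compactness

Let $\varphi(x)=x^2/(x+R)$ with $R\ge1$. Then
$$0\le\varphi'\le1,\qquad \varphi''\le 2/R,\qquad (1+x)\varphi'\le2\varphi+2x/R,\qquad (x-R)_+\le\varphi .$$
Drop the negative terms in (4) and apply Gronwall's lemma. This gives
$$\sup_t\int_R^\infty F^\varepsilon(t,x)\,dx\le C\Big(\langle\mu_0^\varepsilon,\varphi\rangle+\frac{1+\mathcal N}{R}+\sup_t|M_t|\Big).$$
The expectation of the right side tends to $0$ as $\varepsilon\to0$ and then $R\to\infty$. Uniformly bounded monotone functions with uniformly small tails are relatively compact in $L^1$, so compact containment holds.

For $\psi\in C_c^\infty(0,\infty)$, the process $\int F^\varepsilon\psi\,dx$ has drift bounded by $C_\psi\mathcal N$ and a vanishing martingale part. Jakubowski's criterion [9] says that compact containment suffices for tightness, given tightness under a separating family of continuous functionals closed under addition. Hence $F^\varepsilon$ is tight. Its jumps are $O(\varepsilon^2)$ in $L^1$, so its limits are continuous.

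The variation bound makes $n^\varepsilon$ tight in $L^1(0,T)$. In the slow regime its drift is at most $C(1+\mathcal N)$ in absolute value, so it is tight in $D$ with continuous limits.

Take a convergent subsequence and a Skorokhod representation of $(F^\varepsilon,n^\varepsilon,m_\varepsilon)$. This triple determines the path of the chain. After a further extraction we may assume that, almost surely:

* $\mathcal N\le C_0$ eventually;
* $F^\varepsilon\to F$ in $L^1$ and $u^\varepsilon\to u=m-\|F\|_{L^1}$, uniformly in time;
* $n^\varepsilon(t)\to n(t)$ for a.e. $t$;
* the countably many martingales used in Steps 1–3 tend to $0$ uniformly (their parameters are taken rational);
* in the fast regime, $\int_0^Tp_2\,dt\to0$, by (7).

We now argue on a fixed sample path.

Choose the version of $n$ that is right-continuous, and left-continuous at $T$. We have $n(t)\ge F(t,0)$ for a.e. $t$. The function $F(t,0)=\sup_h h^{-1}\int_0^hF(t,x)\,dx$ is lower semicontinuous in $t$, so the inequality holds for every $t$. Thus $(F,n)$ defines measures $\mu_t$, and $\mu_t^\varepsilon\to\mu_t$ for a.e. $t$.

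Passing to the limit in (4), for a countable dense set of test functions, gives (1). The choice $\varphi\equiv1$ gives
$$dn\le\alpha u^2dt,\qquad n(0)\le\langle\mu_{\rm in},1\rangle. \tag{8}$$
It follows that $\mu_0=\mu_{\rm in}$. In the fast regime this uses $n(0)\ge F(0,0)$ and $\mu_{\rm in}(\{0\})=0$.

### Step 2. Two estimates near size zero

Let $I$ be a compact time interval.

*Suppose $u>\rho$ on $I$.* By (H2) there are $q<1$ and $c,x_0>0$ such that, on $I$ and for small $\varepsilon$,
$$qa_iu^\varepsilon-b_i\ge c(\varepsilon i)^r\qquad(\varepsilon i\le x_0).$$
For $0<\delta<x_0$ take $\varphi_2=0$ and
$$g_i=(\varepsilon(i+L))^{-r}e^{-\varepsilon i/\delta}\qquad(i\ge1).$$
Fix the integer $L$, independently of $\delta$, so that $g_i\ge qg_{i-1}$ for all $i\ge2$ and small $\varepsilon$. Then $0\le\varphi_i\le C\delta^{1-r}$. Moreover,
$$D_i\ge c'\mathbf 1_{\varepsilon i\le\delta}\quad(\varepsilon i\le x_0),\qquad D_i\ge-C(1+\varepsilon i)e^{-x_0/\delta}\quad(\varepsilon i>x_0).$$
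By the portmanteau theorem, Fatou's lemma and (4),
$$\int_Iz\,dt\le\liminf_\varepsilon\int_I\mu_t^\varepsilon([0,\delta])\,dt\le C\big(\delta^{1-r}+e^{-x_0/\delta}\big).$$
Letting $\delta\to0$ proves (2).

*Suppose $u<\rho$ on $I$.* Now there are $q<1$ and $c,x_0>0$ with $a_iu^\varepsilon\le q^2b_i$ and $b_i\ge c(\varepsilon i)^r$ for $3\le i\le x_0/\varepsilon$. Fix $i_0\ge3$ with $i_0/(i_0-1)\le1/q$. For $L\ge i_0$ and $\delta<x_0/2$ take $\varphi_2=0$ and
$$g_i=(\varepsilon i)^{-r}(i\wedge L)\,\mathbf 1_{\varepsilon i\le\delta}.$$
Then $0\le\varphi_i\le CL\delta^{1-r}$, and $D_i\le C$ for $i<i_0$. For $i\ge i_0$ we have $g_i\le g_{i-1}/q$, so
$$D_i\le-(1-q)b_ig_{i-1}\le-c'L\,\mathbf 1_{L<i\le\delta/\varepsilon}.$$
The constants do not depend on $L$ or $\delta$. Hence (4) yields
$$\limsup_\varepsilon\int_I\sum_{L<i\le\delta/\varepsilon}p_i\,dt\le C\big(L^{-1}+\delta^{1-r}\big). \tag{9}$$
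So below the threshold the atom at $0$ consists of clusters of bounded size. This supplies the normalization that was missing in [1].

### Step 3. Proof of (3) and (S)

Let $\bar p_i$ and $P_{ij}$ be weak-$*$ limits in $L^\infty(0,T)$ of $p_i$ and $p_ip_j$, along any subsequence. For every $L$ and a.e. $t$ we have $\limsup_\varepsilon\sum_{i\le L}p_i(t)\le z(t)$. Therefore
$$\sum_i\bar p_i\le z,\qquad \sum_{i,j}P_{ij}\le z^2. \tag{10}$$
If $B=0$, then $u>\rho=0$, so $z=0$ a.e. and (3) follows.

Let $B>0$. The test sequence $\varphi_i=\varepsilon^{1-r}\mathbf 1_{i>j}$ gives
$$Au\,j^r\bar p_j=B(j+1)^r\bar p_{j+1},\qquad\text{so}\qquad \bar p_i=\bar p_2\,(2/i)^r(u/\rho)^{i-2}.$$
Where $u\ge\rho$, summability and $r<1$ force $\bar p=0$. On a compact interval $I\subset\{u<\rho\}$, estimate (9) gives
$$\int_Iz\,dt\le\int_I\sum_{i\le L}\bar p_i\,dt+C(L^{-1}+\delta^{1-r}).$$
Together with (10), this shows $\sum_i\bar p_i=z$ a.e. on $\{u<\rho\}$. Thus $\bar p_i=z\pi_i(u)$ a.e. on $[0,T]$.

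In the slow regime, (4) with $\varphi\equiv1$ now gives (S). In the fast regime $\bar p_2=0$. Hence $\bar p\equiv0$, and $z=0$ a.e. on $\{u<\rho\}$.

It remains to show that the convergence is strong. This is automatic where $\bar p_i=0$ or $\bar p_i=z$, because $p_i\ge0$ and $\limsup p_i\le z$. That leaves the slow regime on the set $\{0<Au<B\}$.

There, let $Q$ be the generator on $\{2,3,\dots\}$ with birth rates $Au\,i^r$ and death rates $Bi^r\mathbf 1_{i\ge3}$. The process $\varepsilon^{1-r}p_ip_j$ tends to $0$. Its martingale part has expected bracket $O(\varepsilon^{2-2r})$, and its drift is
$$p_j(pQ)_i+p_i(pQ)_j+o(1).$$
Hence $P(Q\otimes\mathrm{Id}+\mathrm{Id}\otimes Q)=0$ for a.e. $t$ in this set.

The product chain is irreducible and non-explosive, and $\pi\otimes\pi$ is an invariant law. It is therefore positive recurrent, and its invariant measures are proportional [10, Theorems 3.5.2 and 3.5.3]. By (10), $P=c\,\pi\otimes\pi$ with $c\le z^2$. Thus $P_{ii}\le\bar p_i^{\,2}$, which implies strong $L^2$ convergence. This proves (3).

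### Step 4. The flux in the fast regime

For rational $h,\lambda\in[0,1)$ take
$$\varphi_i=1-(1-h)\lambda^{i-2}.$$
By Step 3, each $p_i$ tends to $0$ in $L^1(0,T)$. Hence $\sum_i\varphi_ip_i\to n$ in $L^1(0,T)$. By (5) and (7), also $\mathbb E\langle M\rangle_T\to0$. After one more extraction, all these martingales vanish almost surely.

In (4), the nucleation term is $hJ^\varepsilon$ and the total coefficient of $p_2$ is
$$\varepsilon^{r-1}\big[(1-h)(1-\lambda)\,\varepsilon^{-r}a_2u^\varepsilon-h\,\varepsilon^{1-r}\beta_\varepsilon\big].$$
For $i\ge3$ we have $D_i=g_{i-1}(\lambda a_iu^\varepsilon-b_i)$. For any fixed $x_0>0$, the terms with $\varepsilon i>x_0$ are exponentially small. With the convention $0\cdot\infty=0$, hypothesis (H2) gives the following two statements near any given time.

* If $\lambda Au>B$ and $2^rAu(1-\lambda)(1-h)>h\theta$, then $dn\ge h\alpha u^2dt$.
* If $\lambda Au<B$ or $\lambda=0$, and $2^rAu(1-\lambda)(1-h)<h\theta$, then $dn\le h\alpha u^2dt$.

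At a time with $u>\rho$, put $h_*=2^r(Au-B)/(2^r(Au-B)+\theta)$. The first statement applies to $h=0$ and to every $h<h_*$, with $\lambda$ slightly above $\rho/u$. The second applies to every $h>h_*$, with $\lambda$ slightly below $\rho/u$, or with $\lambda=0$ if $\rho=0$. When $h_*=1$ we use (8) instead. Hence $dn=N(u)\,dt$ on $\{u>\rho\}$.

At a time with $u=\rho$, and if $\theta>0$, the second statement applies to every $h>0$, with $\lambda$ close to $1$. So $dn\le0$ on $\{u=\rho\}$. If $\theta=0$, the required bound on this set is (8).

Finally, on a compact interval in $\{u<\rho\}$ we have $v<0$ for small $x>0$. By (1), $F(t,0)$ is nonincreasing there. Since $n=F(\cdot,0)$ a.e. on this set, $dn\le0$. This proves (F). ∎

## 4. A stability lemma

Assume (L). Let $u_1$ be a Lipschitz input and $v_1=au_1-b$. For a sufficiently small $x_0>0$ we use one of two weights:
$$\omega(x)=\frac1{a(x\wedge x_0)}\ \ \text{if (O) holds},\qquad \omega(t,x)=\frac1{|v_1(t,x\wedge x_0)|}\ \ \text{if $u_1\neq\rho$ on $[0,T]$}.$$
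In both cases
$$\omega\asymp(x\wedge1)^{-r},\qquad \partial_t\omega+\partial_x(v_1\omega)\le C\omega. \tag{11}$$
Indeed, for $x>x_0$ we have $|\partial_x(v_1\omega)|\le C\omega$ by (L). For $x<x_0$, the first weight gives $\partial_x(v_1\omega)=-(b/a)'\le C\omega$, and the second gives $v_1\omega=\pm1$. The second weight also satisfies $|\partial_t\omega|=|u_1'|\,a(x\wedge x_0)\,\omega^2\le C\omega$.

For two measures write $W(\mu^1,\mu^2)=\int_0^\infty|F_1-F_2|\,\omega\,dx$.

**Lemma 4.** *Let $\mu^1,\mu^2$ be transport solutions on $[s,t]$ with inputs $u_1,u_2$, and let $W_\sigma=W(\mu^1_\sigma,\mu^2_\sigma)$. Then*
$$W_t\le W_s+C\int_s^t\big(W_\sigma+|u_1-u_2|+\mathbf 1_{u_1>\rho}|n_1-n_2|\big)\,d\sigma. \tag{12}$$
*If $u_1=u_2$, the constant does not depend on $\mu^1,\mu^2$.*

*Proof.* On $x>0$, equation (1) says $\partial_tF_j=v_j\mu^j$, while $\partial_xF_j=-\mu^j$. Thus $H=F_1-F_2$ satisfies
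$$\partial_tH+v_1\partial_xH=(u_1-u_2)\,a\,\mu^2 .$$
Mollify in $x$. The commutator tends to $0$ in $L^1_{\rm loc}$, because $v_1$ is continuous and $\partial_xH$ is a measure of bounded mass. Apply the chain rule and remove the mollification. In distributions on $x>0$ we obtain
$$\partial_t|H|+\partial_x(v_1|H|)\le(\partial_xv_1)|H|+|u_1-u_2|\,a\,\mu^2 .$$

Test this with $\omega\chi$, where $\chi$ rises linearly from $0$ to $1$ on $[\delta,2\delta]$ and falls linearly to $0$ on $[R,2R]$. By (11) and $a\omega\le C(1+x)$, the interior terms are at most
$$CW_\sigma+C|u_1-u_2|\langle\mu^2,1+x\rangle.$$
The cutoff at infinity contributes at most $C\int_R^{2R}|H|\,dx$, which tends to $0$.

The contribution of the cutoff at zero tends to $\kappa\,|H(\sigma,0)|$, where $\kappa=\lim_{x\to0}v_1\omega\le C(u_1-\rho)_+$. If both inputs exceed $\rho$, then $H(\sigma,0)=n_1-n_2$ a.e., by (2). If $u_2\le\rho<u_1$, then $\kappa\le C|u_1-u_2|$ and $H$ is bounded. This proves (12). ∎

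## 5. Proof of Theorem 2

Let $\mu^1=\mu$ and let $\mu^2$ be another solution. Write $\delta u=u_1-u_2$ and $\delta n=n_1-n_2$. Mass conservation gives $|\delta u(t)|\le CW_t$.

### Cases (a) and (c)

Suppose the solutions agree at $t_0$, and $u_1-\rho$ and $u_2-\rho$ have the same strict sign on $(t_0,t_1)$. We show that they agree on $[t_0,t_1)$.

If the sign is positive, then $n_j'=\alpha u_j^2$ or $n_j'=N(u_j)$, according to the regime. Both functions are Lipschitz on $(\rho,m]$, so $|\delta n(t)|\le C\int_{t_0}^tW_\sigma\,d\sigma$. Lemma 4 and Gronwall's lemma give $W=0$ and $\delta n=0$.

If the sign is negative, Lemma 4 gives $W=0$ directly. Then $F$ determines $n$. In the fast regime $n=F(\cdot,0)$ a.e., and in the slow regime $n$ solves the linear equation
$$n'=\alpha u^2-\beta\pi_2(u)\,(n-F(\cdot,0)).$$

In case (a), this argument and the continuity of $u_2$ show that $u_2$ never reaches $\rho$. The solutions therefore coincide.

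In case (c), let $[0,t_0]$ be the maximal interval of agreement, and suppose $t_0<T$. By the above, $u_1(t_0)=\rho$. Equation (1) gives
$$u_j'=-\langle\mu^j,au_j-b\rangle+a(0)(u_j-\rho)z_j\quad\text{a.e.} \tag{13}$$
As $t\downarrow t_0$, the right side tends to $-\langle\mu_{t_0},\rho a-b\rangle\neq0$ for both $j$. So both solutions leave the threshold on the same side. They then agree beyond $t_0$, a contradiction.

### Case (b)

Lipschitz continuity and (H2) force $r=0$. If $\rho\in\{0,\infty\}$, case (a) applies. Otherwise $a(0),b(0)>0$, condition (O) holds, and $\pi_2(u)=(1-u/\rho)_+$.

By (2), $-v(t,0)z=b(0)\pi_2(u)z$ a.e. Hence (1) with $\varphi=x$ gives, for any solution,
$$b(0)\int_0^t\pi_2(u)z\,ds=\langle\mu_t-\mu_0,x\rangle-\int_0^t\langle\mu_s,au-b\rangle\,ds. \tag{14}$$
This identity eliminates the atom from (S). For Lipschitz $f$ we have $|\langle\mu^1-\mu^2,f\rangle|\le C_f\,d(\mu^1,\mu^2)$. Therefore
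$$|\delta n(t)|\le CW_t+C\int_0^t(W_s+|\delta n|)\,ds .$$
Lemma 4 and Gronwall's lemma finish this case.

### Case (d)

Use the first weight and the variable $y=G(x)=\int_0^x\omega$. Let $\nu_t$ be the image under $G$ of any solution, and put $w=u-\rho$.

In the variable $y$ the velocity is $V=v\omega$. It is Lipschitz in $y$, say with constant $\Lambda$, and $V(t,0)=w(t)$. Extend it by $V=w(t)$ for $y<0$. Its flow over $[s,t]$ distorts lengths by a factor at most $e^{\Lambda(t-s)}$.

The tail function of $\nu$ solves $\partial_tF+V\partial_yF=0$ on $y>0$. It is therefore constant along characteristics while they stay positive. This holds first for almost every characteristic, and then for all by right-continuity.

Since $\theta>0$, the function $N$ is Lipschitz on $[0,m]$. Choose $\lambda_0$ such that $N(u)\le\lambda_0(u-\rho)_+$ on $[0,m]$ and $\nu_0\le\lambda_0\,dy$. Put $\lambda_t=\lambda_0e^{\Lambda t}$.

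**Claim.** *Every solution satisfies $\nu_t\le\lambda_t\,dy$ and $|n(t)-n(s)|\le C\int_s^t|w|$.*

Define the excess
$$S(t)=\sup_I\big(\nu_t(I)-\lambda_t|I|\big)\ge0,$$
where $I$ ranges over compact intervals of $[0,\infty)$. Then $S(0)=0$. We prove three estimates for $s<t$.

*A general estimate.* Put $\gamma=e^{\Lambda T}\int_s^t|w|$. Since $|V|\le|w|+\Lambda|y|$, a characteristic that meets $0$ during $[s,t]$ stays in $[-\gamma,\gamma]$. So a characteristic ending at $y>\gamma$ stays positive, and it starts from some $y_s\le e^{\Lambda(t-s)}y+\gamma$.

Intervals $I\subset(\gamma,\infty)$ therefore have excess at most $S(s)$. Any other interval lies in $[0,y]$ for every $y>|I|+\gamma$, and
$$\nu_t([0,y])=n(t)-n(s)+\nu_s([0,y_s]). \tag{15}$$
By (F), $n(t)-n(s)\le\lambda_0\gamma$. Consequently
$$S(t)\le S(s)+C\int_s^t|w|. \tag{16}$$

*If $w<0$ on $[s,t]$.* Every characteristic ending at $y>0$ stays positive. Hence $S(t)\le S(s)$ provided $z(t)=0$, which holds for a.e. such $t$.

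*If $w>0$ on $[s,t]$.* Place the clusters not yet born on the negative axis:
$$\hat\nu_\tau=\nu_\tau+\int_\tau^tN(u(\sigma))\,\delta_{-\int_\tau^\sigma w}\,d\sigma,\qquad s\le\tau\le t .$$
By (1), (2) and (F), $\hat\nu$ solves the continuity equation on $\mathbb R$ with the Lipschitz velocity $V$. So it is transported by the flow. The added part has density $N/w\le\lambda_0$, and again $S(t)\le S(s)$.

By (16), $S$ has bounded variation and $dS\le C|w|\,dt$. Thus $dS\le0$ on $\{w=0\}$. The other two estimates give $dS\le0$ on the open set $\{w\ne0\}$. Since $S(0+)=0$, we get $S=0$ a.e., and then everywhere by (16). This is the density bound. Letting $y\downarrow\gamma$ in (15) gives the bound on $n$. The claim is proved.

Now let $H$ be the difference of the two tail functions in the variable $y$. By the claim, $H$ is locally Lipschitz, $H(t,0)=\delta n(t)$, and
$$|\partial_tH+V_1\partial_yH|\le C(1+y)|\delta u|. \tag{17}$$
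By continuity, this bound holds in integrated form along every positive characteristic of $V_1$.

The function $\Sigma(t)=\max_{y\ge0}|H(t,y)|/(1+y)$ is Lipschitz. For almost every $t$ we estimate its derivative at a maximizer $y$.

* If $y>0$ or $w_1(t)<0$, the backward characteristic from $(t,y)$ is positive just before time $t$. Then (17) gives $\Sigma'\le C(\Sigma+|\delta u|)$.
* If $y=0$ and $w_1(t)\ge0$, then $\Sigma'\le|\delta n'|$. By the claim and (F), $|n_j'-N(u_j)|\le C(w_j)_-$ a.e. Since $(w_2)_-\le|\delta u|$, we get $\Sigma'\le C|\delta u|$.

Hence $|\delta n(t)|\le\Sigma(t)\le C\int_0^t|\delta u|$. Lemma 4 and Gronwall's lemma give $\mu^1=\mu^2$.

In all four cases, convergence in probability follows from Theorem 1 and uniqueness. ∎

### Example: smooth data can emit a Dirac mass

In the slow regime take $a=1$, $b=1+x$, $\alpha>0$ and $0<u_{\rm in}<1<m$, with a smooth initial density. Then $\rho=1$ and
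$$u'=(1-u)F(t,0)+m-u .$$
So $u$ crosses $1$ at a finite time $t_*$ and stays above $1$ afterwards.

On $[0,t_*]$ we have $v\le0$, so $F(t,0)$ is nonincreasing. By (S), $dz\ge(\alpha u^2-\beta z)\,dt$ there, and hence $z(t_*)>0$.

After $t_*$, Lemma 4 identifies $\mu$ with the transport solution built from characteristics with the same $u$ and $n$. Thus for every $t>t_*$, the measure $\mu_t$ has an atom of mass $z(t_*)$ at a positive size. In general, therefore, the limit cannot be continued within the class of density solutions used in [3].

## 6. Proof of Theorem 3

Conditions (L) and (O) hold in both cases. Use the first weight $\omega$, the variable $y=G(x)=\int_0^x\omega$, and the velocity $V=v\omega$ of the limit solution. The function $V$ is continuous, has linear growth, and by (11) satisfies
$$V(t,y)-V(t,y')\le C(y-y')\qquad(y\ge y'\ge0). \tag{18}$$

In case (i), let $\tau=T$ and $\zeta_i=\varepsilon$. In case (ii), let $\zeta_i=1/i$ and
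$$c_0=\tfrac12\min_{[0,T]}(u-\rho),\qquad \tau=T\wedge\inf\{t:|u^\varepsilon(t)-u(t)|\ge c_0\}.$$

### Step 1. Occupation bounds

We claim that
$$\mathbb E\int_0^\tau\sum_i\zeta_ip_i\,dt\le C\eta_\varepsilon,\qquad \varepsilon\,\mathbb E\int_0^\tau\langle\mu_t^\varepsilon,x^{-r}+x\rangle\,dt\le C\eta_\varepsilon^2. \tag{19}$$
In case (i) this is immediate.

In case (ii), put $T_j=\mathbb E\int_0^\tau a_ju^\varepsilon p_j\,dt$, so that $T_j\le C$. There are $q<1$ and $x_1>0$ such that $b_j\le qa_ju^\varepsilon$ for $\varepsilon j\le3x_1$ and $t<\tau$. Apply (4) to $\varphi_i=\mathbf 1_{i>j}$, stop at $\tau$, and take expectations. This gives
$$T_j\le C\varepsilon+qT_{j+1}\qquad\text{when }\varepsilon(j+1)\le3x_1 .$$
Iterating $\lfloor x_1/\varepsilon\rfloor$ times gives $T_j\le C\varepsilon$ for $\varepsilon j\le x_1$. Equivalently,
$$\mathbb E\int_0^\tau p_j\,dt\le C\varepsilon^{1-r}j^{-r}\qquad(\varepsilon j\le x_1).$$
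The two quantities in (19) are thus at most
$$C\varepsilon+C\varepsilon^{1-r}\sum_{j\le x_1/\varepsilon}j^{-1-r}\qquad\text{and}\qquad C\varepsilon+C\varepsilon^{2-2r}\sum_{j\le x_1/\varepsilon}j^{-2r},$$
respectively. This proves (19).

### Step 2. Each cluster follows a reflected characteristic

Label the clusters by $k$. While cluster $k$ exists, let $i_k$ be its size and $Y_k=G(\varepsilon i_k)$.

For $\varphi_i=G(\varepsilon i)$, the difference quotients $g_i$ and $g_{i-1}$ differ from $\omega(\varepsilon i)$ by at most $C\zeta_i\omega(\varepsilon i)$. They equal it when $\varepsilon i>x_0+\varepsilon$. This uses the Lipschitz bound on $a$ in case (i), and $|xa'|\le Ca$ in case (ii). Hence
$$dY_k=V(t,Y_k)\,dt+d\ell_k+dR_k,\qquad d\ell_k=(b\omega)(2\varepsilon)\,\mathbf 1_{i_k=2}\,dt,$$
where
$$dR_k=\big[(u^\varepsilon-u)(a\omega)(\varepsilon i_k)+O(\zeta_{i_k})\big]dt+dM_k .$$
Here $M_k$ is a martingale with $d\langle M_k\rangle\le C\varepsilon\big((\varepsilon i_k)^{-r}+\varepsilon i_k\big)dt$. The processes $R_k$ and $M_k$ vanish before the cluster's birth and are frozen after its dissolution.

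By the Cauchy–Schwarz and Doob inequalities and (19),
$$\mathbb E\,\varepsilon\sum_k\sup_{t\le\tau}|M_k|\le(\mathbb E\mathcal N)^{1/2}\Big(4\varepsilon\sum_k\mathbb E\langle M_k\rangle_\tau\Big)^{1/2}\le C\eta_\varepsilon. \tag{20}$$

Let $\bar Y_k\ge0$ start at the same time and place as $Y_k$ and solve the reflected equation
$$d\bar Y_k=V(t,\bar Y_k)\,dt+d\bar\ell_k,$$
where $\bar\ell_k$ is nondecreasing and increases only when $\bar Y_k=0$. Peano's argument with the Skorokhod reflection map gives a Lipschitz solution, and (18) gives uniqueness.

On $\{\bar Y_k=0\}$ we have $\bar Y_k'=0$ a.e., and so $V(t,0)=u-\rho\le0$ a.e. there. Thus $\delta_{G^{-1}(\bar Y_k)}$ is a transport solution with input $u$.

Put $Z=Y_k-\bar Y_k$. While $Z>G(2\varepsilon)$, the cluster is not a dimer, so $\ell_k$ is constant. While $Z<0$, we have $\bar Y_k>0$, so $\bar\ell_k$ is constant. Integrate from the beginning of the current excursion into either region, and use (18). This gives
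$$|Z(t)|\le G(2\varepsilon)+2\sup_{s\le t}|R_k(s)|+C\int^t|Z|\,ds .$$

Define
$$e(t)=\varepsilon\sum_k\sup_{s\le t}|Y_k(s)-\bar Y_k(s)|,$$
where each supremum is restricted to the cluster's lifetime. Let $M^{(0)}$ and $M^{(1)}$ be the martingales in (4) for $\varphi_i=1$ and $\varphi_i=\varepsilon(i-2)$. Set
$$\mathcal E=\varepsilon^{1-r}+\int_0^\tau\sum_i\zeta_ip_i\,dt+\varepsilon\sum_k\sup_{t\le\tau}|M_k|+\sup_{t\le T}|M^{(0)}|+\sup_{t\le T}|M^{(1)}| .$$
By (7), (19) and (20), $\mathbb E\mathcal E\le C\eta_\varepsilon$.

In the rest of this step and in Step 3 we work on $\{\mathcal N\le C_0\}$, with $t\le\tau$. Apply Gronwall's lemma to each $Z$ and sum over $k$. Since $G(2\varepsilon)\le C\varepsilon^{1-r}$ and $a\omega\le C(1+x)$,
$$e(t)\le C\mathcal E+C\int_0^t|u^\varepsilon-u|\,ds. \tag{21}$$

### Step 3. The upper bound

Let
$$X(t)=W(\mu^\varepsilon_t,\mu_t)+|n^\varepsilon(t)-n(t)|+|u^\varepsilon(t)-u(t)|,$$
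and introduce the auxiliary measure
$$\tilde\mu_t=\varepsilon\sum_{k\text{ alive at }t}\delta_{G^{-1}(\bar Y_k(t))}.$$
It has total mass $n^\varepsilon(t)$. Since $W(\delta_x,\delta_{x'})=|G(x)-G(x')|$, we have $W(\mu_t^\varepsilon,\tilde\mu_t)\le e(t)$.

Between births and dissolutions, $\tilde\mu$ is a transport solution with input $u$. So Lemma 4 applies to $\mu$ and $\tilde\mu$, with a deterministic constant.

A birth changes $W(\tilde\mu,\mu)$ by at most $\varepsilon G(2\varepsilon)$. Only dimers dissolve, so a dissolution changes it by at most $\varepsilon\big(G(2\varepsilon)+|Y_k-\bar Y_k|\big)$. Up to time $t$ these jumps add up to at most $C\varepsilon^{1-r}+e(t)$. Using (21), we obtain
$$W(\mu^\varepsilon_t,\mu_t)\le C(\Delta_\varepsilon+\mathcal E)+C\int_0^tX\,ds. \tag{22}$$
By mass conservation, $|u^\varepsilon(t)-u(t)|$ obeys the same bound.

For the number of clusters, (4) and (S) give
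$$\big[n^\varepsilon-n\big]_0^t=\int_0^t(J^\varepsilon-\alpha u^2)\,ds-\beta\int_0^t\big(p_2-\pi_2(u)z\big)\,ds+M_t^{(0)}. \tag{23}$$
In case (ii), $\pi_2(u)=0$ and $\int_0^\tau p_2\,ds\le2\mathcal E$. In case (i), (4) with $\varphi_i=\varepsilon(i-2)$ reads
$$b(2\varepsilon)\int_0^tp_2\,ds=\langle\mu_t^\varepsilon-\mu_0^\varepsilon,x-2\varepsilon\rangle-\int_0^t\langle\mu_s^\varepsilon,au^\varepsilon-b\rangle\,ds-M_t^{(1)}.$$
Subtracting (14) gives
$$\Big|\int_0^t\big(p_2-\pi_2(u)z\big)ds\Big|\le C\Big(\Delta_\varepsilon+\mathcal E+W(\mu_t^\varepsilon,\mu_t)+\int_0^tX\,ds\Big).$$

In both cases, then, $X(t)$ is bounded by a constant times the right side of (22). Gronwall's lemma gives
$$\sup_{t\le\tau}X(t)\le C(\Delta_\varepsilon+\mathcal E)\qquad\text{on }\{\mathcal N\le C_0\}.$$

If $\tau<T$, then $X(\tau)\ge c_0$. By Markov's inequality,
$$\mathbb P(\tau<T,\ \mathcal N\le C_0)\le C(\Delta_\varepsilon+\eta_\varepsilon).$$
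The error in the definition of $\mathcal D_\varepsilon$ is always at most $C(1+\mathcal N)$. Together with (6), this proves $\mathcal D_\varepsilon\le C(\Delta_\varepsilon+\eta_\varepsilon)$.

### Step 4. The lower bound

Assume (ii) and $\alpha,\beta>0$. Put
$$U_t=M_t^{(0)}-\beta\int_0^tp_2\,ds .$$
By (23), $\mathbb E\sup_t|U_t|\le C(\mathcal D_\varepsilon+\varepsilon^2)$. Since $M^{(0)}$ is centred, $\beta\,\mathbb E\int_0^Tp_2\,dt=-\mathbb EU_T$. Therefore
$$\beta\,\mathbb E\int_0^Tp_2\,dt+\mathbb E\sup_t|M_t^{(0)}|\le C(\mathcal D_\varepsilon+\varepsilon^2). \tag{24}$$

Choose $t>0$ with $z(t)=0$. By Theorem 2(a) and uniform integrability,
$$\mathbb Ep_2(t)\to0,\qquad \mathbb E\int_0^tJ^\varepsilon ds\to\int_0^t\alpha u^2ds>0.$$
The balance of dimers, which is (4) with $\varphi_i=\mathbf 1_{i=2}$, gives
$$\mathbb Ep_2(t)\ge\mathbb E\int_0^tJ^\varepsilon ds-C\varepsilon^{r-1}\,\mathbb E\int_0^tp_2\,ds .$$
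So the first term in (24) is at least $c\,\varepsilon^{1-r}$.

Each nucleation adds $\varepsilon^2$ to the quadratic variation $[M^{(0)}]_T$. Moreover, $\varepsilon$ times the number of nucleations converges in probability to $\int_0^T\alpha u^2dt>0$. The Burkholder–Davis–Gundy inequality gives
$$\mathbb E\sup_t|M_t^{(0)}|\ge c\,\mathbb E\big([M^{(0)}]_T^{1/2}\big)\ge c'\sqrt\varepsilon .$$
Inserting both bounds in (24) proves $\mathcal D_\varepsilon\ge c\,\varepsilon^{\min(1/2,\,1-r)}$. ∎
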